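\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\B}[1]{\mathbb #1}
\newcommand{\C}[1]{{\mathcal #1}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\tHam}{\widetilde{Ham}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof#1:}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Moment-angle complexes and universality of symplectomorphism
groups in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove two universality theorems for Hamiltonian groups of blow-ups of an
arbitrary closed symplectic 4-manifold. Every finite complex, suitably
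suspended, splits stably off the classifying space of the universal cover
of such a group. Every partially commutative algebra, with generators of a
suitable even degree, is a retract of the Pontryagin algebra of such a cover,
and it is carried by a smoothly trivial Hamiltonian fibration.
\end{abstract}

\section{Introduction}\label{S:intro}

Let $M$ be a closed connected symplectic manifold and let $\tHam(M)$ be the
universal cover of its Hamiltonian group. The classifying space $B\tHam(M)$
is the 2-connected cover of $BSymp(M)$, so its cohomology consists of the
characteristic classes of symplectic fibrations over 2-connected bases.
A {\bf blow-up} will mean the result of finitely many symplectic blow-ups
along balls. We call $A$ a {\bf retract} of $A'$ if there are maps
$A\to A'\to A$ whose composition is homotopic to the identity. Classifying
spaces are taken to be CW-complexes.

K\k edra \cite{ke} showed that the Hamiltonian groups of many one-point
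blow-ups of 4-manifolds have infinitely generated rational cohomology.
He suggested that the classifying space and the Pontryagin algebra might
nevertheless be manageable. Our first result says that, once the number of
blow-ups is free, every finite stable homotopy type occurs in $B\tHam(M)$.

\begin{thm}\label{T:univ}
Let $X$ be a closed connected symplectic 4-manifold and let $L$ be a nonempty
finite complex. Then there are a blow-up $M$ of $X$ and an integer $j>0$ such
that $\Sigma^jL$ is a retract of $\Sigma B\tHam(M)$.
\end{thm}

Here is an outline of the proof. We first create many exceptional spheres of
area $k\eps$, and then let balls of capacity $\eps$ move among them. For any
tame almost complex structure which is standard on the balls, the holomorphic
representatives of the spheres obey two rules: no centre of a ball lies on two
spheres, and no sphere contains $k$ centres. Label spheres by the vertices and
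balls by the edges of a $k$-regular graph. The two rules then define a
simplicial complex $K$, and recording the incidences gives a map from
$B\tHam(M)$ to the moment-angle complex $\C Z_K$. An explicit family of balls,
built from K\"ahler potentials, provides a right inverse
(Theorem \ref{T:main}). Finally, Spanier--Whitehead duality shows that the
stable homotopy type of $K$ is arbitrary up to a shift.

\bigskip

The same construction applies to the Pontryagin algebra. For a finite simple
graph $\La$ and a field $\B K$ consider the {\bf partially commutative algebra}
$$
A_\La=\B K\langle x_s : s \text{ a vertex of }\La\rangle\big/
(x_sx_t-x_tx_s : st\text{ an edge of }\La).
$$

\begin{thm}\label{T:artin}
Let $X$ be a closed connected symplectic 4-manifold and let $\La$ be a finite
simple graph. Then there are a blow-up $M$ of $X$ and an integer $k\geq 3$ such
that, for every field $\B K$, the algebra $A_\La$ with $\deg x_s=2k-2$ is an
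algebra retract of $H_*(\tHam(M);\B K)$. It injects into $H_*(Ham(M);\B K)$,
and its elements of positive degree vanish in $H_*(Diff(M);\B K)$.
\end{thm}

\noindent
K\k edra's theorem was extended to rational surfaces by Pinsonnault \cite{pi}
and put in a more general setting by McDuff \cite{mc}. Rational Pontryagin
algebras have been computed for rational surfaces with small second Betti number
\cite{am,lp,ap,ae}, and small equal blow-ups of $\B C\B P^2$ are treated
in \cite{akp}. A single forbidden curve is a familiar source of homotopy
classes \cite{kr,am,lp}. What is new here is that the interaction of many
such curves can be prescribed. The word ``stable'' and the passage to the
universal cover are real limitations of our method; see Section~\ref{SS:final}.

\section{Polyhedral products}\label{S:poly}

We collect here the topological facts that we need. A general reference
is \cite[Chapter 4]{bp}.

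\subsection{Moment-angle complexes}

Let $K$ be a simplicial complex with finite vertex set $V$. For a pair of
spaces $(A,A')$ the {\bf polyhedral product} is
$$
(A,A')^K=\big\{a\in A^V : \{v : a_v\notin A'\}\in K\big\}.
$$
The {\bf moment-angle complex} is $\C Z_K=(D^2,S^1)^K$. It lies in
$U_K=(\B C,\B C\setminus 0)^K$, on which the torus $T=(S^1)^V$ acts. Put
$DJ_K=ET\times_TU_K$. The inclusion $\C Z_K\subset U_K\to DJ_K$ into a fibre
over $BT$ will be called the {\bf standard map}.

\begin{thm}[\cite{bp}]\label{T:bp}
The space $\C Z_K$ is 2-connected and its inclusion in $U_K$ is a homotopy
equivalence.\qed
\end{thm}

\begin{thm}[Bahri--Bendersky--Cohen--Gitler \cite{bbcg}]\label{T:bbcg}
Let $K_I$ be the full subcomplex of $K$ on $I\subset V$. Then
$$
\Sigma\C Z_K\simeq\bigvee_{I\notin K}\Sigma^{|I|+2}|K_I|.
$$
\qed
\end{thm}

\begin{lemma}\label{L:formal}
Suppose that the standard map factors up to homotopy as
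$\C Z_K\stackrel{f}{\to}W\to DJ_K$, with $W$ connected. Then the lift of $f$
makes $\C Z_K$ a retract of the 2-connected cover of $W$, and $\Om f$ has a left
homotopy inverse.
\end{lemma}

\pf{} By Theorem \ref{T:bp} the standard map is the 2-connected cover of
$DJ_K$. This gives the first claim. The map $\Om DJ_K\to T$ is onto on $\pi_1$,
so a product of loops defines a homotopy section of it. Hence
$\Om DJ_K\simeq\Om\C Z_K\times T$, and the projection to the first factor
gives the second claim.\qed

\subsection{Products of spheres}

A simplicial complex $F$ is {\bf flag} if every set of pairwise adjacent
vertices is a face. Write $P_F=(S^{2k-1},*)^F$, where $k\geq 2$.
If $F'$ is a full subcomplex of $F$, then forgetting coordinates retracts
$P_F$ onto $P_{F'}$.

\begin{thm}[\cite{do}, see also \cite{pr}]\label{T:dob}
Let $F$ be a flag complex with 1-skeleton $\La$ and let $\B K$ be a field. Then
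$H_*(\Om P_F;\B K)\cong A_\La$ as algebras, with $\deg x_s=2k-2$.\qed
\end{thm}

\section{Graphs and proofs of Theorems \ref{T:univ} and \ref{T:artin}}
\label{S:graphs}

Let $\Ga$ be a finite $k$-regular graph with $n$ edges, where $k\geq 3$.
Multiple edges are allowed, but loops are not. Let $V$ be the set of
{\bf half-edges}, that is, of pairs $v=(s,i)$ where $s$ is an end of the edge
$i$. Let $I_s\subset V$ consist of the $k$ half-edges at the vertex $s$.
We define $K=K(\Ga)$ to be the complex of those subsets of $V$ which contain
neither both halves of an edge nor a whole set $I_s$. Grouping the coordinates
by edges, we have
$$
\C Z_K\subset(\B C^2\setminus 0)^n.
$$
The symplectic content of the paper is the following statement. It is proved
in Section \ref{S:retract}.

\begin{thm}\label{T:main}
Every closed connected symplectic 4-manifold $X$ has a blow-up $M$ for which
there are maps
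$$
\C Z_K\stackrel{f}{\longrightarrow}BHam(M)\stackrel{r}{\longrightarrow}DJ_K
$$
such that $r\circ f$ is homotopic to the standard map. As a smooth bundle, the
fibration classified by $f$ extends over $(\B C^2\setminus 0)^n$.
\end{thm}

To use it we need enough graphs. The {\bf independence complex} $Ind(\Ga)$
is the flag complex whose faces are the sets of pairwise non-adjacent vertices
of $\Ga$.

\begin{lemma}\label{L:regular}
Let $\Ga_0$ be a finite simple graph without isolated vertices. For arbitrarily
large $k$ there is a $k$-regular graph $\Ga$ such that
\begin{enumerate}
\item adjacent vertices of $\Ga$ are joined by at least three edges, and
\item $Ind(\Ga_0)$ is a full subcomplex and a deformation retract of $Ind(\Ga)$.
\end{enumerate}
\end{lemma}

\pf{} Let $k$ be a large common multiple of the numbers $\deg a\cdot\deg b$.
Replace each vertex $a$ by $\deg a$ copies. If $a$ and $b$ are adjacent, join
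each copy of $a$ to each copy of $b$ by $k/(\deg a\cdot\deg b)$ edges.
Every vertex of the resulting graph has degree $k$. Choosing one copy of each
vertex embeds $Ind(\Ga_0)$ as a full subcomplex. Sending all copies to the
chosen one is a simplicial retraction. The union of a face and its image is a
face, so the retraction is linearly homotopic to the identity.\qed

The next proposition is in the spirit of the duality for independence
complexes found by Csorba \cite{cs}. Moment-angle complexes were used as a
source of arbitrary torsion by Bosio and Meersseman \cite{bm}.

\begin{prop}\label{P:dual}
For every nonempty finite complex $L$ there are $\Ga$ and $j>0$ such that
$\Sigma^jL$ is a retract of $\Sigma\C Z_{K(\Ga)}$.
\end{prop}

\pf{} Consider first any $\Ga$. The subsets of $V$ which do not contain both
halves of an edge form a join of $n$ two-point sets. This is a triangulated
sphere $S^{n-1}$ containing $K$. The complement of $|K|$ is the union of the
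open stars of the simplices $I_s$. A collection of these stars has a common
point exactly when the corresponding vertices of $\Ga$ are pairwise
non-adjacent. Their intersection is then the open star of a simplex, hence
contractible. By the nerve theorem,
$$
S^{n-1}\setminus|K|\simeq Ind(\Ga).
$$

We may assume that $L$ is a proper subcomplex of a triangulated sphere $S^N$.
Its complement has the homotopy type of a finite simplicial complex, which
becomes flag after barycentric subdivision. Hence
$S^N\setminus L\simeq Ind(\Ga_0)$ for a simple graph $\Ga_0$. If $\Ga_0$ has an
isolated vertex then $Ind(\Ga_0)$ is a cone. In that case we replace $\Ga_0$
by the path with four vertices, whose independence complex is also contractible.
Take $\Ga$ from Lemma \ref{L:regular}, with $n>N$.

Now $|K|\subset S^{n-1}$ and $L\subset S^N$ have homotopy equivalent
complements. By Spanier--Whitehead duality, $|K|$ is stably equivalent to
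$\Sigma^{n-1-N}L$. Both complexes have dimension less than $n$, so the
Freudenthal theorem gives
$$
\Sigma^{2n+2}|K|\simeq\Sigma^{3n+1-N}L.
$$
The left hand side is the summand $I=V$ in Theorem \ref{T:bbcg}.\qed

\pf{ of Theorem \ref{T:univ}} Take $\Ga$ from Proposition \ref{P:dual} and $M$
from Theorem \ref{T:main}. By Lemma \ref{L:formal}, $\C Z_K$ is a retract of
$B\tHam(M)$. It remains to suspend.\qed

Now group the coordinates by vertices. Let $S_s\cong S^{2k-1}$ be the boundary
of the polydisc $(D^2)^{I_s}$, based at $(1,\dots,1)$. Directly from the
definitions,
$$
P_{Ind(\Ga)}\subset\C Z_K\subset\prod_sS_s.
$$

\begin{prop}\label{P:spheres}
The inclusion $P_{Ind(\Ga)}\to(\B C^2\setminus 0)^n$ is null-homotopic.
If adjacent vertices of $\Ga$ are joined by at least three edges, then the
inclusion $P_{Ind(\Ga)}\to\C Z_K$ has a left homotopy inverse.
\end{prop}

\pf{} At a point of $P_{Ind(\Ga)}$, one of the two coordinates of each edge
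equals $1$. Thus the linear homotopy to $(1,\dots,1)$ stays in
$(\B C^2\setminus 0)^n$.

For each $s$ choose a half-edge $v_s\in I_s$ and put
$$
O_s=\{z\in S_s : |z_v|<1\text{ for all }v\neq v_s\}.
$$
This is a nonempty open set missing the base point. Let
$\kappa_s:S_s\to S_s$ be a map of degree one which sends the complement of $O_s$
to the base point. If $s$ and $s'$ are adjacent, some edge between them contains
neither $v_s$ nor $v_{s'}$. On $\C Z_K$ one coordinate of this edge has modulus
one. Therefore no point of $\C Z_K$ projects both into $O_s$ and into $O_{s'}$,
and $\prod\kappa_s$ maps $\C Z_K$ to $P_{Ind(\Ga)}$. Based homotopies from the
$\kappa_s$ to the identity preserve $P_{Ind(\Ga)}$, so this map is a left
homotopy inverse.\qed

\pf{ of Theorem \ref{T:artin}} Let $\Ga_0$ be the complementary graph of $\La$,
with one new vertex joined to all the others. Take $\Ga$ from Lemma
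\ref{L:regular} and $M$ from Theorem \ref{T:main}. The flag complex $F$ with
1-skeleton $\La$ is a full subcomplex of $Ind(\Ga)$. By Proposition
\ref{P:spheres} and Lemma \ref{L:formal}, $P_F$ is a retract of $B\tHam(M)$ and
$\Om P_F\to Ham(M)$ has a left homotopy inverse. Theorem \ref{T:dob} now gives
the first two assertions. The map $P_F\to BDiff(M)$ factors through the
null-homotopic inclusion in $(\B C^2\setminus 0)^n$, which gives the third.\qed

\begin{ex}
{\em
Taking for $L$ a wedge of Moore spaces, we see that any finite sequence of
finitely generated abelian groups occurs as a sequence of direct summands of
consecutive groups $H_l(B\tHam(M);\B Z)$. We may take $M$ to be a rational
surface, or a blow-up of a K3 surface.

If $\Ga$ has two vertices joined by three edges, then
$P_{Ind(\Ga)}=S^5\vee S^5$. We obtain a free Lie algebra on two generators of
degree four in the kernel of
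$\pi_*(Ham(M))\otimes\B Q\to\pi_*(Diff(M))\otimes\B Q$.
}
\end{ex}

\section{The moment-angle complex is a retract of the classifying space}
\label{S:retract}

\subsection{The argument}

We turn to Theorem \ref{T:main}. Write
$B_a=\{w\in\B C^2:\pi|w|^2\leq a\}$ for the ball of capacity $a$. Fix an open
Darboux ball $D$ in $(X,\om)$, identified with a ball in $\B C^2$, and a
compatible almost complex structure on $X$ which is standard on $D$.

Choose distinct points $q_s\in D$, one for each vertex of $\Ga$. For an edge $i$
with ends $s,s'$ choose a smoothly embedded 2-sphere in $D$ passing through
$q_s$ and $q_{s'}$ and through no other chosen point. We require that near
each $q_s$ the spheres are distinct complex lines. By general position we may
assume that all other intersections are transverse double points. Two
transverse sheets are the coordinate planes of a positively oriented chart.
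So, after a diffeomorphism supported near the double points, the spheres are
complex lines near these points too.

Let $Q$ consist of the points $q_s$ and the double points. Let $\pr:Y\to X$ be
the complex blow-up at $Q$. Denote its almost complex structure by $J_Y$ and
its exceptional curves by $E_q$, and abbreviate $E_{q_s}$ to $E_s$. The proper
transforms $R_i\subset Y$ of our spheres are pairwise disjoint. If $s$ is an end
of $i$ then $R_i$ meets $E_s$ once, transversally. Otherwise it misses $E_s$.

Let $v=(s,i)$ and $v'=(s',i)$ be the halves of the edge $i$. Choose a
diffeomorphism $u_i:\B C\B P^1\to R_i$ with $u_i[0:1]\in E_s$ and
$u_i[1:0]\in E_{s'}$. For $z\in\C Z_K$ define $n$ distinct points of $Y$ by
$$
p_i(z)=u_i[z_v:z_{v'}].
$$
Then $p_i(z)\in E_s$ if and only if $z_v=0$. The coordinates in $I_s$ never all
vanish, and the curve over a double point meets only two of the $R_i$. Since
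$k\geq3$, it follows that
\begin{equation}\label{E:load}
\text{each $E_q$ contains at most $k-1$ of the points $p_i(z)$.}
\end{equation}
Complex vector bundles over $\B C^2\setminus 0\simeq S^3$ are trivial. We fix a
complex frame of $TY$ at $p_i(z)$ which depends smoothly on
$(z_v,z_{v'})\in\B C^2\setminus 0$.

We need three lemmas, whose proofs are postponed to the next subsection.
The first one replaces the points $p_i(z)$ by balls. It matters that these
balls are comparable in size with the curves $E_q$, so that the Darboux theorem
with parameters, as used in \cite{ke}, does not suffice.

\begin{lemma}\label{L:balls}
For every sufficiently small $\eps>0$ there is a form $\om_\eps$ on $Y$,
compatible with $J_Y$, which makes $Y$ a blow-up of $X$ with all $E_q$ of area
$k\eps$. Moreover, there are $\eps'>\eps$ and continuous families, indexed by
$z\in\C Z_K$, of
\begin{enumerate}
\item symplectic forms $\om_z$, compatible with $J_Y$ and cohomologous to
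$\om_\eps$;
\item embeddings $\iota_z:\coprod_{i=1}^nB_{\eps'}\to(Y,\om_z,J_Y)$ which are
both symplectic and holomorphic.
\end{enumerate}
The centre of the $i$-th ball is sent to $p_i(z)$, and the differential there is
a constant positive multiple of the fixed frame.
\end{lemma}

The segment from $\om_\eps$ to $\om_z$ consists of symplectic forms. Moser's
method gives diffeomorphisms $\phi_z$ with $\phi_z^*\om_z=\om_\eps$, and
isotopies from the identity to $\phi_z$, all continuous in $z$. Put
$$
j_z=\phi_z^{-1}\circ\iota_z,\qquad J_z=\phi_z^*J_Y.
$$
Fix $z_0\in\C Z_K$. We define $M$ to be the blow-up of $(Y,\om_\eps)$ along
$j_{z_0}(\coprod B_\eps)$, and denote the new exceptional classes by
$e_1,\dots,e_n$.

\begin{lemma}\label{L:curves}
Let $\eps$ be sufficiently small. For every tame almost complex structure $J$ on
$(Y,\om_\eps)$, each class $[E_q]$ is represented by a unique $J$-holomorphic
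curve. This curve is an embedded sphere which depends continuously on $J$.
The same holds for the classes $e_i$ in $M$.
\end{lemma}

Let $G$ be the identity component of the group of symplectomorphisms of
$(Y,\om_\eps)$ which, in the coordinates $j_{z_0}$, are unitary near each of
the $n$ balls $B_\eps$.

\begin{lemma}\label{L:group}
For $\eps$ as in Lemma \ref{L:curves}, blowing up defines a homomorphism
$G\to Symp_0(M)$ which is a weak homotopy equivalence.
\end{lemma}

\pf{ of Theorem \ref{T:main}} The flux homomorphism shows that $BHam(M)$ and
$BSymp_0(M)$ have the same 2-connected cover \cite[Chapter 10]{ms}. Since
$\C Z_K$ is 2-connected, Lemma \ref{L:group} allows us to construct $f$ and $r$
with $BG$ in place of $BHam(M)$.

\medskip\noindent{\it The map $f$.}
By Hamiltonian isotopy extension, evaluation on the balls is a fibration from
$Symp(Y,\om_\eps)$ to the space of their symplectic embeddings. Hence the family
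$j_z$ reduces the structure group of the trivial bundle $\C Z_K\times Y$ to the
isotropy group of the balls. As $\C Z_K$ is simply connected, we obtain a bundle
with structure group $G$. Let $f$ classify it. We may take $BG$ to be a
simplicial complex and $f$ to be the inclusion of a subcomplex.

The associated smooth $M$-bundle is obtained by removing the open balls and
collapsing the Hopf circles in their boundaries. It depends only on the
homotopy class of $z\mapsto j_z$ as a family of smooth embeddings. This is also
the class of $z\mapsto\iota_z$, and it is determined by the centres and the
frames. These extend over $(\B C^2\setminus 0)^n$, because the $R_i$ are
disjoint. This proves the last assertion of the theorem.

\medskip\noindent{\it The map $r$.}
Let $\C Y\to BG$ be the universal $Y$-bundle. Each fibre contains $n$ balls,
and their centres form sections $o_1,\dots,o_n$. The tame almost complex
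structures on $Y$ which are standard on the balls form a contractible $G$-space.
Thus the family $J_z$ extends to such a family $J_b$, $b\in BG$. The group $G$
acts trivially on homology, so Lemma \ref{L:curves} gives $J_b$-holomorphic
spheres $C_s(b)$ in the classes $[E_s]$. They form subbundles
$\C C_s\subset\C Y$. For a half-edge $v=(s,i)$ consider the closed set
$$
W_v=\{b\in BG : o_i(b)\in C_s(b)\}.
$$
We claim that
\begin{equation}\label{E:face}
\{v : b\in W_v\}\text{ is a face of $K$ for every }b\in BG.
\end{equation}
If $s\neq s'$ then $C_s(b)$ and $C_{s'}(b)$ are disjoint, by positivity of
intersections. So the set in \eqref{E:face} does not contain both halves of an
edge. Suppose that it contains $I_s$. Then $C_s(b)$ passes through the centres
of $k$ disjoint closed balls of capacity $\eps$, on which $J_b$ is standard.
By monotonicity, as in Gromov's packing obstruction \cite{gr}, it has area at
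least $\eps$ in each of them. Being connected, it also has positive area outside
them. This is impossible, since its total area is $k\eps$. The claim follows.

The subbundle $\C C_s$ is cooriented of codimension two. Pulling back its Thom
class by $o_i$ we get
$$
\tau_v\in H^2(BG,BG\setminus W_v;\B Z).
$$
Such a relative class corresponds to a Hermitian line bundle $\C L_v$ over $BG$
together with a unit section $\theta_v$ over $BG\setminus W_v$, given up to
homotopy. Choose a continuous function $\rho_v\geq0$ with zero set $W_v$. Then
$\rho_v\theta_v$ is a continuous section of $\C L_v$ which vanishes exactly on
$W_v$. The bundles $\C L_v$ define a principal $T$-bundle over $BG$. By
\eqref{E:face}, the sections $\rho_v\theta_v$ form a section of the associated
$U_K$-bundle. These data are classified by a map $r:BG\to DJ_K$.

\medskip\noindent{\it The composition.}
For $z\in\C Z_K$ we have $C_s(z)=\phi_z^{-1}(E_s)$ and
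$o_i(z)=\phi_z^{-1}(p_i(z))$. So $\tau_v$ restricts to the pull-back by $p_i$ of
the Thom class of $E_s$. By transversality of $R_i$ and $E_s$, this is, up to
sign, the pull-back by $z_v$ of the generator of
$H^2(\B C,\B C\setminus 0;\B Z)$. Replacing $\tau_v$ by $-\tau_v$ in the
definition of $r$ where necessary, we make all the signs positive. Then
$\C L_v$ has a trivialization over $\C Z_K$ in which $\theta_v$ is joined to
$z_v/|z_v|$ by a homotopy $\theta_v^t$ of unit functions on $\{z_v\neq0\}$.
The functions
$$
\big((1-t)\rho_v+t|z_v|\big)\,\theta^t_v,
$$
extended by zero, are continuous and vanish exactly where $z_v$ does.
Together they give a homotopy in $U_K$ from $r\circ f$ to the standard map.\qed

\subsection{Proofs of the lemmas}

\pf{ of Lemma \ref{L:balls}} We construct K\"ahler forms with logarithmic poles
at the points $p_i(z)$ and then replace each pole by a flat ball. The second
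step is a version with parameters of the passage from K\"ahler blow-ups to balls
due to McDuff and Polterovich \cite{mp}; compare also \cite{wn}.

Put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, so that
$\om=dd^c(\pi|w|^2)$ on $D$. Let $\widetilde D=\pr^{-1}(D)$. The form
$dd^c\log|w-q|^2$ on $D\setminus Q$ extends to a smooth semipositive form
$\sigma_q$ on $\widetilde D$. It restricts to an area form of total area one on
$E_q$. Hence $\pr^*\om+a\sum_q\sigma_q$ is K\"ahler on $\widetilde D$ for every
$a>0$. Let $\chi$ be a cut-off function, compactly supported in $D$ and equal to
one on a smaller open ball $D'$ containing all the spheres $\pr(R_i)$. Define
$$
\om_\eps=\pr^*\om+k\eps\,dd^c\Big(\chi\sum_{q\in Q}\log|w-q|^2\Big),
$$
extended smoothly over the exceptional curves. For small $\eps$ this is a
symplectic form compatible with $J_Y$. The usual blow-up form with capacities
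$k\eps$ is cohomologous to it and can also be chosen compatible with $J_Y$
\cite{mp}, so the two forms are isotopic.

\medskip\noindent{\it Step 1: poles.}
Choose disjoint open neighbourhoods $N_q\subset\pr^{-1}(D')$ of the curves $E_q$,
each of which contains at most $k-1$ of the points $p_i(z)$, for every $z$. This
is possible by \eqref{E:load} and the compactness of $\C Z_K$.

A point $p\in N_q$ determines a complex line through $q$ and a point of this
line. Take unitary coordinates $(x,y)$ centred at $q$ in which the line is $y=0$
and the point is $(t,0)$. Set
$$
g_{q,p}=\log\frac{|y|^2+|x|^2|x-t|^2}{|x|^2+|y|^2}.
$$
This does not depend on the choice of coordinates. In the charts $y=\mu x$ and
$x=\nu y$ of the blow-up it equals, respectively,
$$
\log\frac{|\mu|^2+|x-t|^2}{1+|\mu|^2}
\qquad\text{and}\qquad
\log\frac{1+|\nu|^2|\nu y-t|^2}{1+|\nu|^2}.
$$
Thus $g_{q,p}$ is smooth on $\widetilde D\setminus\{p\}$ and has a logarithmic
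pole at $p$, also when $p\in E_q$. The numerator in its definition is a sum of
squared moduli of holomorphic functions. Therefore
\begin{equation}\label{E:psh}
dd^cg_{q,p}\geq-\sigma_q\quad\text{on }\widetilde D\setminus\{p\}.
\end{equation}

Let $\lambda:Y\to[0,1]$ be smooth, supported in $\bigcup N_q$ and equal to one
near $\bigcup E_q$. For $p\in\bigcup R_i$ put
$$
g_p=\lambda(p)\,g_{q,p}+(1-\lambda(p))\log|w-\pr(p)|^2,
$$
where $q$ is determined by $p\in N_q$ and terms with coefficient zero are
omitted. The function $g_p$ is smooth away from $p$ and depends smoothly on $p$.
It differs from $\log\mathrm{dist}(\cdot,p)^2$ by a function which is bounded on
compact sets, uniformly in $p$.

Fix $c$ with $1<c<k/(k-1)$. On the complement of the points $p_i(z)$ define
$$
\eta_z=\om_\eps+c\eps\,dd^c\Big(\chi\sum_ig_{p_i(z)}\Big).
$$
By \eqref{E:psh} and the choice of the $N_q$, over $D'$ we have
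$$
\eta_z\geq\pr^*\om+\eps\big(k-c(k-1)\big)\sum_q\sigma_q>0.
$$
Outside $D'$ we have $\eta_z=\om+O(\eps)$, uniformly in $z$. So for every small
$\eps$ all the $\eta_z$ are positive $(1,1)$-forms. We fix such an $\eps$.

\medskip\noindent{\it Step 2: balls.}
The holomorphic germs $(Y,p)\to(T_pY,0)$ with identity differential form a convex
set. By a partition of unity we can choose them smoothly in $p\in R_i$.
Composing with the fixed frames, we get holomorphic coordinates $\zeta$ centred
at $p_i(z)$ and continuous in $z$. There is $r_0>0$ such that, for each $z$, the
$n$ sets $\{|\zeta|\leq 2r_0\}$ are disjoint coordinate balls lying over $D'$.

The Poincar\'e and Dolbeault lemmas with parameters give smooth potentials for
$\om_\eps$ on these balls, continuous in $z$. So on each punctured ball
$0<|\zeta|\leq r_0$ we can write $\eta_z=dd^c\psi$, where $\psi$ is strictly
plurisubharmonic and
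$$
\big|\psi-c\eps\log|\zeta|^2\big|\leq C
$$
with $C$ independent of $z$ and $i$.

Choose $\eps<\eps'<a<c\eps$. Let $H:\B R\to\B R$ be a smooth function with
$H'>0$ and $H''>0$, such that $H(t)=\pi e^t$ when $\pi e^t\leq\eps'$, and
$H(t)-at$ is bounded as $t\to+\infty$. It exists because $\eps'<a$. The function
$h(w)=H(\log|w|^2)$ is smooth and strictly plurisubharmonic on $\B C^2$, and it
equals $\pi|w|^2$ on $B_{\eps'}$. For $0<\delta\leq1$ put
$$
h_\delta(\zeta)=h(\zeta/\delta)+a\log\delta^2-C'
=a\log(\delta^2+|\zeta|^2)-C'+O(1),
$$
where the bound on the last term depends only on $H$. First choose $C'$ so large
that
$$
h_\delta<\psi-1\quad\text{for }r_0/2\leq|\zeta|\leq r_0\text{ and all }\delta.
$$
Next, using $a<c\eps$, choose $\delta$ so small that
$4\eps'\delta^2<\pi r_0^2$ and
$$
h_\delta>\psi+1\quad\text{for }0<\pi|\zeta|^2\leq\eps'\delta^2.
$$
Both choices can be made independently of $z$ and $i$.

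Replace $\psi$ by the regularized maximum of $\psi$ and $h_\delta$
\cite[Lemma I.5.18]{de}, chosen to agree with the maximum where the two
functions differ by at least one. The new function is smooth and strictly
plurisubharmonic. It equals $\psi$ for $|\zeta|\geq r_0/2$ and $h_\delta$ for
$\pi|\zeta|^2\leq\eps'\delta^2$. Doing this at all $n$ points turns $\eta_z$ into
a smooth positive form $\om_z$ on $Y$. It differs from $\om_\eps$ by $dd^c$ of a
smooth function with compact support in $\widetilde D$. Finally, the maps
$w\mapsto\zeta^{-1}(\delta w)$ are holomorphic on $B_{\eps'}$ and pull $\om_z$
back to $dd^c(\pi|w|^2)$. They form the required embedding $\iota_z$.\qed

\pf{ of Lemma \ref{L:curves}} We use Pinsonnault's result \cite[Lemma 1.2]{pi}.
It states that in a closed symplectic 4-manifold not diffeomorphic to
$\B C\B P^2\#\overline{\B C\B P}{}^2$, every exceptional class of minimal area is
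represented by an embedded $J$-holomorphic sphere, for every tame $J$.
Both $Y$ and $M$ have $b_2^-\geq2$, so we only have to check minimality.

We argue as in \cite[Section 2]{pi}. The deformation class of a blow-up depends
neither on the balls nor on their sizes. Hence the set of exceptional classes of
$M$ is independent of $\eps$, and it contains all $[E_q]$ and $e_i$. Any other
exceptional class $A$ intersects these non-negatively. Its area
$$
\langle[\om],A\rangle-\eps\Big(k\sum_qA\cdot[E_q]+\sum_iA\cdot e_i\Big),
$$
where $[\om]$ is pulled back from $X$, therefore does not decrease when $\eps$
decreases. For one fixed $\eps_0$ the areas of all exceptional classes are at
least some $\hbar>0$, by Gromov compactness. If $\eps<\min(\eps_0,\hbar/k)$, the
classes $e_i$ thus have minimal area. The same argument applies to the classes
$[E_q]$ in $Y$.

Any curve, possibly reducible, in the class of a holomorphic exceptional sphere
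has negative intersection with that sphere. So it contains the sphere, and by
comparison of areas it equals the sphere. The sphere is regular by \cite{hls}.
Continuity follows from uniqueness and the implicit function theorem.\qed

\pf{ of Lemma \ref{L:group}} This is the argument of Lalonde and Pinsonnault
\cite[Lemmas 2.3 and 2.4]{lp}, applied to $n$ disjoint spheres at once.
By Lemma \ref{L:curves} and positivity of intersections, each tame $J$ on $M$
determines a configuration of disjoint symplectic spheres in the classes $e_i$.
The tame structures form a contractible space, and so do those which make a
given configuration holomorphic. Hence the space of configurations is weakly
contractible. By isotopy extension, $Symp_0(M)$ is weakly equivalent to the
isotropy subgroup of the exceptional configuration, which is therefore
connected. This subgroup is weakly equivalent to the group of its elements which
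are $U(2)$-linear near each sphere; the deformation in \cite[Lemma 2.3]{lp} takes
place near each sphere separately. Blowing down identifies the last group
with $G$.\qed

\subsection{Final remarks}\label{SS:final}

\begin{enumerate}

\item Theorem \ref{T:univ} is a stable statement, and it concerns the universal
cover of $Ham(M)$. We pass to the cover in order to trivialize the line bundles
$\C L_v$. We do not know whether the theorem holds for $BHam(M)$ itself, or
whether the integral homology of the group $Ham(M)$ can contain arbitrary
torsion when $\dim M=4$. What we do get for the group itself is that
$\Om\C Z_K$ is a retract of it.

\item The map $f$ factors through the space of symplectic embeddings of $n$
balls of capacity $\eps$ into $Y$. Hence $\C Z_K$ is also a retract of the
2-connected cover of a component of that space. So spaces of packings by equal
balls are universal in the sense of Theorem \ref{T:univ}. In contrast, the
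space of sufficiently small unparametrized balls in $\B C\B P^2$ is equivalent
to a configuration space of points \cite{akp}.

\item The classes found in \cite{ke} survive in the monoid of homotopy
equivalences. Those of Theorem \ref{T:artin} already die in the diffeomorphism
group. They are detected only through the area inequality behind
\eqref{E:face}.

\item The algebras $A_\La$ are finitely presented, so Theorem \ref{T:artin} does
not address the finite generation of Pontryagin algebras, which is raised in
\cite{ke}. It shows that any description of these algebras valid for all
blow-ups of a given 4-manifold must allow for every finite pattern of
commutation relations.

\end{enumerate}

\begin{thebibliography}{99}

\bibitem{am} M. Abreu, D. McDuff, {\em Topology of symplectomorphism groups of
rational ruled surfaces}, J. Amer. Math. Soc. 13 (2000).

\bibitem{ae} S. Anjos, S. Eden, {\em The homotopy Lie algebra of
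symplectomorphism groups of 3-fold blow-ups of
$(S^2\times S^2,\sigma_{std}\oplus\sigma_{std})$}, arXiv:1702.03572.

\bibitem{akp} S. Anjos, J. K\k edra, M. Pinsonnault, {\em Embedding more than 8
symplectic balls in $\B C\mathrm P^2$}, arXiv:2605.24161.

\bibitem{ap} S. Anjos, M. Pinsonnault, {\em The homotopy Lie algebra of
symplectomorphism groups of 3-fold blow-ups of the projective plane},
Math. Z. 275 (2013).

\bibitem{bbcg} A. Bahri, M. Bendersky, F. R. Cohen, S. Gitler, {\em The
polyhedral product functor: a method of decomposition for moment-angle
complexes, arrangements and related spaces}, Adv. Math. 225 (2010).

\bibitem{bm} F. Bosio, L. Meersseman, {\em Real quadrics in $\B C^n$, complex
manifolds and convex polytopes}, Acta Math. 197 (2006).

\bibitem{bp} V. Buchstaber, T. Panov, {\em Toric Topology}, Math. Surveys
Monogr. 204, Amer. Math. Soc., 2015.

\bibitem{cs} P. Csorba, {\em Subdivision yields Alexander duality on
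independence complexes}, Electron. J. Combin. 16 (2009).

\bibitem{de} J.-P. Demailly, {\em Complex Analytic and Differential Geometry},
online book, 2012.

\bibitem{do} N. Dobrinskaya, {\em Loops on polyhedral products and diagonal
arrangements}, arXiv:0901.2871.

\bibitem{gr} M. Gromov, {\em Pseudo holomorphic curves in symplectic manifolds},
Invent. Math. 82 (1985).

\bibitem{hls} H. Hofer, V. Lizan, J.-C. Sikorav, {\em On genericity for
holomorphic curves in four-dimensional almost-complex manifolds},
J. Geom. Anal. 7 (1997).

\bibitem{ke} J. K\k edra, {\em Evaluation fibrations and topology of
symplectomorphisms}, Proc. Amer. Math. Soc. 133 (2005).

\bibitem{kr} P. Kronheimer, {\em Some non-trivial families of symplectic
structures}, preprint, Harvard University.

\bibitem{lp} F. Lalonde, M. Pinsonnault, {\em The topology of the space of
symplectic balls in rational 4-manifolds}, Duke Math. J. 122 (2004).

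\bibitem{mc} D. McDuff, {\em The symplectomorphism group of a blow up},
Geom. Dedicata 132 (2008).

\bibitem{mp} D. McDuff, L. Polterovich, {\em Symplectic packings and algebraic
geometry}, Invent. Math. 115 (1994).

\bibitem{ms} D. McDuff, D. Salamon, {\em Introduction to Symplectic Topology},
3rd ed., Oxford University Press, 2017.

\bibitem{pr} T. Panov, T. Rahmatullaev, {\em Polyhedral products, graph products
and $p$-central series}, arXiv:2402.11556.

\bibitem{pi} M. Pinsonnault, {\em Maximal compact tori in the Hamiltonian groups
of 4-dimensional symplectic manifolds}, J. Mod. Dyn. 2 (2008);
arXiv:math/0612565.

\bibitem{wn} D. Witt Nystr\"om, {\em Okounkov bodies and the K\"ahler geometry of
projective manifolds}, preprint, 2015.

\end{thebibliography}

\end{document}
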